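\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\df#1{{\em #1\/}}
\def\SS{\mathbb{S}}
\def\Forb{\mathrm{Forb}}
\def\C{\mathcal{C}}
\def\Cc{\mathcal{C}^\circ}
\def\D{\mathcal{D}}
\def\H{\mathcal{H}}
\def\P{\mathcal{P}}
\def\gp{g^+}
\def\gs{g^*}
\def\galt{g_a}
\def\gap{g_a^+}
\def\e{\epsilon}
\def\ep{\epsilon^+}
\def\pl{\mathbin{\|}}

\begin{document}
\title{Obstructions of Connectivity 2 for\\ Orientable Surfaces of Large Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mohar and \v{S}koda sorted the parts of an obstruction of connectivity 2 for an orientable
surface into several classes. These include the hoppers, of which no example was known. We
construct hoppers of all three levels in every large genus, disproving two of their conjectures,
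and we show that their classification becomes irredundant once a single entry is removed.
Our main tool turns any 2-connected graph into an obstruction. It also shows that, for large $k$,
the surface of genus $k$ has at least $k^{k/74}$ obstructions of connectivity 2.
\end{abstract}

\section{Introduction}

By a theorem of Robertson and Seymour~\cite{rs}, embeddability into the orientable surface
$\SS_k$ of genus $k$ is governed by a finite set $\Forb(\SS_k)$ of minimal forbidden minors, called
\df{obstructions}. This set is known only for the sphere. For the torus, more than 17\,000
obstructions have been found~\cite{mw}, and those without a $K_{3,3}$ minor~\cite{gmc} or without a
$K_5$ minor~\cite{ulrigg} have been classified. In general, Houdaigoui and Kawarabayashi~\cite{hk}
recently proved that the obstructions for $\SS_k$ have at most $k^{2+o(1)}$ vertices.

Obstructions of connectivity at most 1 reduce to surfaces of smaller genus~\cite{bhky}. Those of
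connectivity 2 were studied by Mohar and \v{S}koda~\cite{ms}, using the formula of Decker, Glover, and
Huneke~\cite{dgh} for the genus of a 2-sum. They found all 68 such obstructions for the torus, and for
an arbitrary orientable surface they gave a table of classes from which the two parts of the 2-sum
must come. The torus uses only a portion of this table. In particular, it was left open whether
the graphs called \df{hoppers} of level 0, 1, and 2 exist at all. Mohar and \v{S}koda conjectured that
levels 1 and 2 are empty~\cite{ms}. They also made the weaker conjecture~\cite{ms-alt,ms} that every graph
which is critical for the alternating genus, and has alternating genus $k$, embeds into $\SS_k$.

We bring the classification to its final form. Hoppers of every level exist in every genus from 4385
on, and both conjectures are false (Sect.~\ref{sc-hoppers}). One entry of the table is superfluous, and
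each of the others is needed for every orientable surface of large genus
(Theorem~\ref{th-main}). We also answer two further questions of~\cite{ms}, the second one for
connectivity at most 2: a graph and the same graph with one more edge can both be
obstructions (Corollary~\ref{cr-edge}), and an obstruction of connectivity 2 with a non-alternating
pair of vertices exists already for the torus (Corollary~\ref{cr-kr}). We do not determine the smallest
genus of a hopper.

The proofs rest on the graphs that we call \df{strands} (Sect.~\ref{sc-strands}). A strand behaves like an
edge, except that it adds a constant to the genus and all of its own edges are critical, wherever it is
used. Thus any graph becomes an obstruction when its edges are replaced by strands. For the Euler genus,
Richter's formula~\cite{richter} shows that $K_{3,3}$ has this property (see also~\cite{ms-klein}).
It fails for the orientable genus, since two copies of $K_{3,3}$ can share a handle. As
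by-products, we obtain a superexponential lower bound on $|\Forb(\SS_k)|$ and show that it is NP-hard
to find the genus of an obstruction.

\section{Notation}

Graphs are finite and have no loops. Auxiliary graphs may have parallel edges, which do not affect the
genus. All embeddings are orientable and are described by local rotations, as in~\cite{mt}. Two
consecutive edges of a facial walk form an \df{angle} at their common vertex. If an embedding of a connected
graph with $n$ vertices and $m$ edges has $f$ faces and genus $k$, then $n-m+f=2-2k$. The genus of $G$ is
denoted by $g(G)$. Adding an edge or identifying two vertices increases it by at most 1.

A \df{minor-operation} $\mu$ deletes or contracts one edge of $G$, and $\mu G$ is the result. A subgraph of $G$ is
\df{minor-tight} if each minor-operation on one of its edges decreases $g(G)$. A connected simple graph
belongs to $\Forb(\SS_k)$ precisely when it has genus $k+1$ and is minor-tight in itself.

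\begin{theorem}[Battle et al.~\cite{bhky}]\label{th-blocks}
The genus is additive over blocks.
\end{theorem}

\section{Graphs with terminals}\label{sc-terminals}

We use the parameters of~\cite{ms}. Let $G$ be a graph with two distinguished vertices $x$ and $y$, its
\df{terminals}. Minor-operations may not identify the terminals. Let $G^+$ be $G$ with the edge $xy$ added if it is
missing, and let $G/xy$ arise from $G$ by identifying $x$ with $y$ and discarding loops. A face is \df{alternating}
if it visits $x,y,x,y$ in this cyclic order. We put $\e(G)=1$ if some minimum genus embedding of $G$ has
such a face, and $\e(G)=0$ otherwise. Further,
\[
\gp(G)=g(G^+),\quad \ep(G)=\e(G^+),\quad \theta=\gp-g,\quad \galt=g-\e,\quad \gap=\gp-\ep .
\]
The parameter $\galt$ is the \df{alternating genus}. We have $\e(G)=1$ if and only if $\theta(G)=0$ and
$\ep(G)=1$~\cite[Sect.~3]{ms}. It is convenient to combine $\gp$ and $\ep$ into
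\[
d=2\gp-\ep ,\qquad\text{so that}\qquad \gp=\lceil d/2\rceil .
\]
None of these parameters changes when an edge is subdivided.

The \df{$xy$-sum} $G_1\pl G_2$ is the union of two graphs that share their terminals and nothing else. The
\df{series sum} $G_1\circ G_2$ identifies the second terminal of $G_1$ with the first terminal of $G_2$; the two
remaining terminals are its terminals. In terms of $d$, the genus formula for 2-sums quoted
in~\cite[Sect.~3]{ms} reads as follows.

\begin{theorem}[Decker, Glover, and Huneke~\cite{dgh}]\label{th-dgh}
If $G_1$ and $G_2$ are connected and $G=G_1\pl G_2$, then
\[
d(G)=d(G_1)+d(G_2)\qquad\text{and}\qquad g(G)=\min\{g(G_1)+g(G_2)+1,\ \lceil d(G)/2\rceil\}.
\]
\end{theorem}

In particular, $g(G)\le\gp(G_1)+\gp(G_2)$. The following graphs with terminals will be used throughout.
\begin{itemize}
\item $I$ is the single edge $xy$, and $L$ is $K_5$ with the edge $xy$ deleted.
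\item $Q$ is the graph of the cube, with two antipodal vertices as terminals.
\item $B_m$ is $K_{3,m}$, where two vertices of the first class are the terminals and the third one is
called the \df{center}. We write $K=B_3$.
\end{itemize}
Both Kuratowski graphs have alternating embeddings in the torus for every choice of terminals, and
$(\mu K)^+$ and $(\mu L)^+$ are planar for every minor-operation $\mu$~\cite[Sect.~8]{ms}. Hence $d(K)=d(L)=1$.
For a connected graph $G$, let $\gs(G)=g(G\pl K)$. Theorem~\ref{th-dgh} gives
\begin{equation}\label{eq-star}
\gs(G)=\lceil (d(G)+1)/2\rceil=\gap(G)+1 .
\end{equation}
We call $\pi(G)=(g(G),\gp(G),\gs(G))$ the \df{profile} of $G$. It carries the same information as the
pair $(g(G),d(G))$, and $\e(G)=1$ if and only if its three entries are equal. We write $\pi(G)+c$ for the result
of adding $c$ to each entry, and we compare profiles entrywise. For example,
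\[
\pi(I)=(0,0,1),\qquad \pi(K)=(1,1,1),\qquad \pi(L)=(0,1,1).
\]

The next two lemmas are versions of the description of alternating embeddings
in~\cite[Sect.~2]{ms-alt}. We include the short proofs.

\begin{lemma}\label{lm-identify}
Let $G$ be connected. If $\ep(G)=1$, then $G/xy$ has an embedding of genus less than $\gp(G)$ in which
the rotation at the new vertex splits into at most four intervals, each made up only of edges of $x$ or only
of edges of $y$. In any case, $\gs(G)\ge g(G/xy)+1$.
\end{lemma}

\begin{proof}
Write an alternating face of a minimum genus embedding of $G^+$ as $A_1A_2A_3A_4$, where $A_1,A_3$ lead from
$x$ to $y$ and $A_2,A_4$ lead back. The four angles between these walks cut the rotations at $x$ and $y$ into
intervals $S_1,\dots,S_4$, where $S_i$ runs from the first edge of $A_i$ to the last edge of $A_{i+1}$ (indices
modulo 4). Identify $x$ and $y$ and use the rotation $S_1S_2S_3S_4$. Each $A_i$ becomes a face. One vertex is
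lost and three faces are gained, so the genus drops by 1. This proves the first claim, and also the second one if
$\ep(G)=1$. If $\ep(G)=0$, then $\gs(G)=\gp(G)+1$, and $G/xy$ is a minor of $G^+$.
\end{proof}

A graph with terminals is \df{square} if it can be drawn without crossings in a square so that two opposite corners
both represent $x$, the other two represent $y$, and nothing else lies on the boundary. The graphs $B_3$ and
$B_4$ are square: put the center in the middle and each of its neighbors close to a different side.

\begin{lemma}\label{lm-square}
The $xy$-sum of two square graphs embeds into the torus. A connected nonplanar square graph has profile $(1,1,1)$.
\end{lemma}

\begin{proof}
The quotient of the infinite checkerboard by its color-preserving translations is a torus with two vertices and two
squares, each having the two vertices alternately at its corners. Draw one graph in each square. Taking $K$ as one of
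the graphs gives the second claim.
\end{proof}

\begin{lemma}\label{lm-cube}
$\pi(Q)=(0,1,2)$, that is, $g(Q)=0$ and $d(Q)=2$.
\end{lemma}

\begin{proof}
The terminals are not cofacial in the unique planar embedding of $Q$, so $\gp(Q)=1$. The graph $Q/xy$ is a
wheel, and in its unique planar embedding the six spokes come alternately from $x$ and $y$. By
Lemma~\ref{lm-identify}, $\ep(Q)=0$.
\end{proof}

\begin{lemma}\label{lm-series}
Let $G_1$ and $G_2$ be connected.
\begin{enumerate}
\item[\rm(i)] Both $G_1\circ I$ and $I\circ G_1$ have profile $(g(G_1),\gp(G_1),\gp(G_1)+1)$.
\item[\rm(ii)] If $\e(G_1)=\e(G_2)=1$, then $\e(G_1\circ G_2)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), both joining and identifying the terminals give a graph of genus $\gp(G_1)$. The last entry is then
given by Lemma~\ref{lm-identify} and~(\ref{eq-star}).

For (ii), let $z$ be the common vertex. Take minimum genus embeddings of $G_1$ and $G_2$ with alternating faces
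$A_1A_2A_3A_4$ and $A'_1A'_2A'_3A'_4$, where $A_1$ leads from $x$ to $z$ and $A'_1$ from $z$ to $y$. Define intervals
$S_i$ and $S'_i$ as in the proof of Lemma~\ref{lm-identify}, and give $z$ the rotation $S_2S'_3S_4S'_1$. The two faces
merge into the face $A_1A'_1A'_2A_2A_3A'_3A'_4A_4$, which is alternating. The new embedding has genus
$g(G_1)+g(G_2)$, which is minimum by Theorem~\ref{th-blocks}.
\end{proof}

For an edge $e$ of a graph $H$ and a graph $J$ with terminals, let $H[e,J]$ be obtained from $H-e$ by adding a copy of $J$
whose terminals are the ends of $e$. We say that $e$ is \df{replaced} by $J$. A connected graph $J$ is \df{plain} if
$\theta(J)=\ep(J)=0$, that is, if its profile has the form $(c,c,c+1)$.

\begin{lemma}\label{lm-replace}
Let $H$ and $J$ be connected and let $e\in E(H)$. Then
\[
g(H[e,J])\le\min\{g(H)+\gp(J),\ g(H-e)+g(J)+1\}.
\]
If $J$ is plain, then $g(H[e,J])=g(H)+g(J)$, and if $H$ has terminals, then also $\pi(H[e,J])=\pi(H)+g(J)$.
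\end{lemma}

\begin{proof}
If $e$ is a cut-edge, then $g(H-e)=g(H)$ and $g(H[e,J])=g(H)+g(J)$ by Theorem~\ref{th-blocks}. Otherwise, take the ends of $e$
as the terminals of $H-e$, so that $\gp(H-e)=g(H)$. Theorem~\ref{th-dgh} gives the inequality. If $J$ is plain, then
$d(J)=2g(J)$ and the same theorem gives $g(H[e,J])=\min\{g(H-e)+1,g(H)\}+g(J)=g(H)+g(J)$. For the
profile, apply this to $H$, to $H\pl I$, and to $H\pl K$.
\end{proof}

\section{Strands}\label{sc-strands}

A \df{strand} is a plain, simple, 2-edge-connected graph $X$ with non-adjacent terminals such that $X^+$ is 2-connected and every
minor-operation decreases $\gp(X)$. We shall build one from two plain graphs $Y$ and $Z$. In $Y$, all
minor-operations decrease $g$, but they need not decrease $\gp$. In $Z$, all deletions decrease $\gp$, but contractions need not.

Let $Y$ be the union of three copies of $K$ that share their terminals, which we rename $a$ and $b$. This is one of the 68
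obstructions of~\cite{ms}. The terminals $x,y$ of $Y$ are the centers of the first and the second copy.

\begin{lemma}\label{lm-Y}
We have $\pi(Y)=(2,2,3)$, and $g(\mu Y)\le1$ for every minor-operation $\mu$. If $e$ is an edge of the first copy of $K$, then
$\gp(Y-e)=2$ and $\gs(Y-e)=3$.
\end{lemma}

\begin{proof}
We first use $a,b$ as terminals. Theorem~\ref{th-dgh} gives $g(K\pl K)=\gp(K\pl K)=1$, and then $g(Y)=2$ and
$g(\mu Y)\le\gp(K\pl K)+\gp(\mu K)=1$. In the square drawing of $K$, one side of the square is visible from the center.
Embed the first two copies into the torus as in Lemma~\ref{lm-square} so that this is the same side for both. The edge $xy$ can be drawn across it.
The vertices $a$ and $b$ remain cofacial, as they have a common neighbor of degree 3. Adding the third copy gives $g(Y+xy)\le 1+\gp(K)=2$.

The graph $(Y-e)/xy$ contains $B_5\pl K$, and we claim that this graph is not toroidal. It is bipartite with 12 vertices and 24 edges, so
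in the torus all its faces would be 4-cycles. Each face at the center of $B_5$ would then contain exactly one of $a$ and $b$. Two consecutive such faces
share a vertex of degree 3, so one contains $a$ and the other $b$. This is impossible because the center has degree 5.
Thus $\gp(Y-e)\ge g((Y-e)/xy)\ge2$, and $\gs(Y-e)\ge3$ by Lemma~\ref{lm-identify}. Since $\gs(Y)\le\gp(Y)+1=3$, the lemma follows.
\end{proof}

The third open problem in~\cite{ms} asks for the smallest genus $k(r)$ of an $r$-connected obstruction that has $\e=0$ for some pair of
vertices. Kuratowski graphs have no such pair, so Lemma~\ref{lm-Y} settles two cases.

\begin{corollary}\label{cr-kr}
$k(1)=k(2)=2$.
\end{corollary}

Let $W$ be the wheel with hub $y$ and rim $xprq$, and let $F=W-xy$. The graph $F$ has seven edges and is a subdivision of $K_4$.
To obtain $Z$, subdivide each edge $f$ of $F$ by a vertex $s_f$, add two vertices $a$ and $b$, and for each $f$ add a vertex $t_f$ adjacent to
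$s_f$, $a$, and $b$. The graph $Z$ is 2-connected, with 21 vertices and 35 edges. Its terminals are $x$ and $y$.

\begin{lemma}\label{lm-Z}
We have $\pi(Z)=(3,3,4)$, and $\gp(Z-e)\le2$ for every edge $e$ of $Z$.
\end{lemma}

\begin{proof}
We begin with the lower bounds. Consider any embedding of $Z$ or of $Z/xy$. There are 21 angles at the vertices $t_f$. Each of them
contains an edge to $a$ or $b$, and all neighbors of $a$ and $b$ are among the $t_f$. So a face with one of these angles has at least two of them,
and there are at most 10 such faces.

Every other face is a closed walk in the subdivision of $F$, or of $F/xy$. At $s_f$, only one angle avoids the edge $s_ft_f$. Hence
these faces together traverse each edge $f$ at most once, and their number is at most the maximum number of edge-disjoint cycles.
For $F$ this number is 1. For $F/xy$ it is at most 2, since every cycle passes through the identified vertex, which has degree 5.
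The Euler characteristic is therefore at most $21-35+11=-3$ for $Z$, and at most $20-35+12=-3$ for $Z/xy$. Thus $g(Z)\ge3$ and $g(Z/xy)\ge3$, and
Lemma~\ref{lm-identify} gives $\gs(Z)\ge4$.

It remains to embed $Z^+-e$ into $\SS_2$, for this also gives $\gp(Z)\le3$ and $\gs(Z)\le4$. We use the fact that $B_6=K_{3,6}$ is
toroidal~\cite{ringel}. In any embedding of it, any two of the three vertices of degree 6 are cofacial.

\medskip\noindent{\bf Case 1:} $e$ is incident with some $t_f$.

In the planar embedding of $W$, reverse the rotation at $r$. The rim face and the triangles $pry$ and $rqy$ merge, and we get an embedding of $W$ in the torus
in which one face is incident with all seven edges of $F$. Remove an open disk from this face and draw the edges $s_ft_f\ne e$ up to its boundary.

The graph $B_7$ minus any edge is toroidal, as it consists of $B_6$ and a path of length 2 between two cofacial vertices.
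Take $a,b$ as its terminals and the $t_f$ as the other seven vertices besides the center, with the edge from the center to $t_f$ playing the role of $s_ft_f$.
The names $t_f$ can be assigned so that the missing edge is $e$ and the edges at the center have any prescribed cyclic order. Remove an open disk around the center
and glue the two punctured tori along their boundaries. This embeds $Z^+-e$ into $\SS_2$.

\medskip\noindent{\bf Case 2:} $e$ is one half of an edge $f$ of $F$.

By the symmetry that exchanges $p$ and $q$, we may assume that $f\in\{xp,pr,yr,yp\}$. In the planar embedding of $W$, the rim face and the triangle $rqy$ are together incident with
all five vertices and with all edges of $F$ except $yp$. If $f\ne yp$, then deleting $f$ merges one of these two faces with a triangle containing $yp$.
So in every case $W-f$ has two faces which together are incident with all five vertices and all edges of $F-f$. The vertex $s_f$ hangs from one end of $f$ and can be placed in one
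of these faces. Remove an open disk from each of the two faces, and draw the seven edges from the subdividing vertices to their neighbors $t_{f'}$ up to the boundary of the resulting annulus. Say $m$ of them reach
one boundary component and $7-m$ the other. Since $xq$ and $yq$ can be sent to different components, we may assume that $1\le m\le3$.

The graph $B_m\pl B_{7-m}$ is toroidal. For $m=3$ this is Lemma~\ref{lm-square}. For $m\le2$ it holds because $\gp(B_m)=0$ and $\gp(B_{7-m})\le1$.
Remove open disks around the two centers and glue in the annulus orientably, naming the vertices of degree 3 so that the cyclic orders match.
Again, we obtain an embedding of $Z^+-e$ into $\SS_2$.
\end{proof}

\begin{theorem}\label{th-strand}
For every $c\ge73$ there is a strand $X_c$ of genus $c$ and maximum degree 21.
\end{theorem}

\begin{proof}
Let $X_{73}$ be obtained from $Z$ by replacing each of its 35 edges by $Y$. By Lemmas~\ref{lm-replace}, \ref{lm-Y}, and~\ref{lm-Z},
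$\pi(X_{73})=(3,3,4)+70=(73,73,74)$. Let $\mu$ be a minor-operation in the copy of $Y$ that replaces $e$, and let $H$ be $Z^+$ with the
other 34 edges of $Z$ replaced by $Y$. Then $g(H-e)=\gp(Z-e)+68\le70$, and Lemma~\ref{lm-replace} gives
\[
\gp(\mu X_{73})\le g(H-e)+g(\mu Y)+1\le72 .
\]

For $j\ge1$, let $X_{73+j}=X_{73}\circ R$, where $R$ is the series sum of $j$ copies of $K$. By Theorem~\ref{th-blocks} and Lemma~\ref{lm-series}(ii), $g(R)=\gp(R)=j$.
So $I\circ R$ is plain of genus $j$, and $X_{73+j}$ is plain of genus $73+j$ by Lemma~\ref{lm-replace}. The graph $X_{73+j}^+$ is a cycle with all but one of its edges replaced by $X_{73},K,\dots,K$.
A minor-operation decreases $\gp$ of one of these pieces, and then the first bound in Lemma~\ref{lm-replace} shows that it decreases $\gp(X_{73+j})$.

The connectivity conditions hold because $Y$, $Z$, and $K$ are 2-connected. The terminals of $Y$ have degree 3, so the largest degree, $3\cdot7$, occurs at the vertices $a,b$ of $Z$.
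\end{proof}

We can now make any chosen set of edges critical without disturbing the rest of a graph.

\begin{theorem}\label{th-universal}
Let $H$ be a connected graph with terminals. Let $G$ be obtained by replacing some edges of $H$ by strands whose genera sum to $c$. Then $\pi(G)=\pi(H)+c$, and
every minor-operation in one of these strands decreases each of $g$, $\gp$, and $\gs$.
\end{theorem}

\begin{proof}
The first claim follows from Lemma~\ref{lm-replace}. Let $\mu$ be a minor-operation in the strand $X$ that replaces $e$, and write $G=H'[e,X]$. By the same lemma,
\[
g(\mu G)\le g(H')+\gp(\mu X)<g(H')+g(X)=g(G).
\]
The same argument applies to $H'\pl I$ and $H'\pl K$ in place of $H'$.
\end{proof}

We write $N(H)$ for any graph obtained from $H$ by replacing \emph{all} edges by strands from Theorem~\ref{th-strand}. If $H$ has $m\ge1$ edges, then $N(H)$ is an obstruction, it has the
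same $\theta$ and $\ep$ as $H$, and its genus can be any integer that is at least $g(H)+73m$. If $H$ is 2-connected, then $N(H)$ has connectivity 2.

The first consequence answers the existence question in the second open problem of~\cite{ms}.

\begin{corollary}\label{cr-edge}
For every $k\ge657$, there is a graph $G\in\Forb(\SS_{k-1})$ with non-adjacent vertices $x,y$ such that $G+xy\in\Forb(\SS_k)$.
\end{corollary}

\begin{proof}
Take $G=N(L)$ of genus $k$, which is possible as $L$ is planar with nine edges. Then $g(G+xy)=k+1$. Since $L/xy$ is planar, $g(G/xy)=k$.
All minor-operations in the strands decrease the genus of $G+xy$ by Theorem~\ref{th-universal}.
\end{proof}

\begin{corollary}\label{cr-count}
For all sufficiently large $k$, there are at least $k^{k/74}$ non-isomorphic obstructions of connectivity 2 for $\SS_k$.
\end{corollary}

\begin{proof}
Let $m=\lfloor 2k/147\rfloor$ and $n=\lceil m/\ln m\rceil$. Consider the simple graphs $H$ with $m$ edges on the vertex set of a fixed $n$-cycle that contain the fourth power of this cycle.
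They are 2-connected and have minimum degree at least 8. They fall into at least
\[
\frac1{n!}\binom{n(n-1)/2-4n}{m-4n}\ge n^{-n}\Bigl(\frac{n^2}{3m}\Bigr)^{m-4n}=m^{(1-o(1))m}
\]
isomorphism classes, and this exceeds $k^{k/74}$ for large $k$. Since $g(H)+73m\le m/2+73m\le k$, we can choose $N(H)$ of genus $k+1$.
The graph $N(H)$ determines $H$. Indeed, the vertices of $H$ are the vertices of degree greater than 21, and two of them are adjacent in $H$ exactly when they are joined in $N(H)$ by a path that avoids the others.
\end{proof}

\begin{corollary}\label{cr-np}
Computing the genus is NP-hard even for obstructions of connectivity~2.
\end{corollary}

\begin{proof}
Thomassen~\cite{thomassen} proved that computing the genus is NP-hard, and by Theorem~\ref{th-blocks} it is enough to compute it for 2-connected graphs $H$. Using only $X_{73}$, we have $g(H)=g(N(H))-73|E(H)|$.
\end{proof}

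\section{Hoppers}\label{sc-hoppers}

We recall the definitions from~\cite{ms}. For a parameter $\P$, the class $\C(\P)$ consists of the simple graphs with terminals in which every minor-operation decreases $\P$.
Its members with $\P=k+1$ form $\C_k(\P)$, and those with non-adjacent terminals form $\Cc(\P)$. A simple graph $G$ with non-adjacent terminals is a \df{hopper}
\begin{itemize}
\item \df{of level 0} if $G\notin\Cc(g)$ and each minor-operation decreases $g$, or decreases $\gap$ by at least 2;
\item \df{of level 1} if $G\notin\Cc(\gap)$ and each minor-operation decreases $\gap$, or decreases $g$ by at least 2;
\item \df{of level 2} if $G\in\Cc(\gap)$ and $\ep(G)=1$.
\end{itemize}
The hoppers of level $l$ form the class $\H^l$, and those with $\gp=k$ form $\H^l_k$. By~(\ref{eq-star}), we may read $\gs$ for $\gap$ in these definitions.

Mohar and \v{S}koda conjectured that every graph in $\C_k(\galt)$ embeds into $\SS_{k+1}$~\cite{ms-alt,ms} and, more strongly, that $\H^1$ and $\H^2$ are empty~\cite{ms}.

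\begin{theorem}\label{th-level2}
The class $\H^2_k$ is non-empty for every $k\ge658$. For every $k\ge656$, some graph in $\C_k(\galt)$ does not embed into $\SS_{k+1}$.
\end{theorem}

\begin{proof}
For each $h\ge1+9\cdot73=658$, there is a graph $G=N(K)$ with profile $(h,h,h)$. By Theorem~\ref{th-universal}, $\gs(\mu G)\le h-1$ for every $\mu$. Hence $G\in\H^2_h$.
Moreover, either $g(\mu G)\le h-2$, or $\pi(\mu G)=(h-1,h-1,h-1)$ and $\e(\mu G)=1$. In both cases $\galt(\mu G)\le h-2$, whereas $\galt(G)=h-1$. So $G$ belongs to $\C_{h-2}(\galt)$ and has genus $h$.
\end{proof}

For levels 0 and 1 we need an edge whose contraction decreases one of $g$ and $\gs$ by 2 and leaves the other unchanged. The next construction provides it.
It lets a single contraction act like the attachment of several copies of $K$.

Let $C$ be a connected graph with terminals, let $v$ be a non-terminal vertex, and let $vp_1,\dots,vp_r$ be distinct edges of $C$, where $r\ge1$. We define two graphs with the same terminals as $C$.
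The graph $C'$ is obtained from $C$ by attaching, for each $i$, a copy of $K$ with terminals $v$ and $p_i$. The graph $\widetilde C$ is obtained from $C$ by adding a vertex $u$, the edge $e=uv$, and,
for each $i$, a new cycle $z_1z_2\cdots z_6$ together with the edges
\[
uz_1,\ uz_3,\ uz_5,\qquad vz_2,\ vz_4,\ vz_6,\qquad p_iz_2,\ p_iz_6 .
\]

\begin{lemma}\label{lm-switch}
We have $\pi(\widetilde C)=\pi(C)+r$, $\pi(\widetilde C-e)\le\pi(C)+r-1$, and $\pi(\widetilde C/e)=\pi(C')$.
\end{lemma}

\begin{proof}
It suffices to prove the three statements for $g$, since they can then be applied to $C\pl I$ and $C\pl K$.

Let $T_i$ consist of the $i$th cycle, the eight edges listed above, and the edge $vp_i$. It is planar, with $u$ inside the cycle and $v,p_i$ outside. Take a minimum genus embedding of $C$ and insert each $T_i$ along the edge $vp_i$,
each with its own copy of $u$. Identifying the $r$ copies of $u$ gives $g(\widetilde C-e)\le g(C)+r-1$. Hence $g(\widetilde C)\le g(C)+r$.

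Conversely, delete all the edges $p_iz_2$ and $p_iz_6$ from $\widetilde C$, and regard $u,v$ as terminals. What remains is the sum of $C+e$ and $r$ copies of $Q$. It contains the edge between its terminals, so by Theorem~\ref{th-dgh} and
Lemma~\ref{lm-cube} its genus is $\lceil(d(C+e)+2r)/2\rceil=g(C)+r$.

Finally, identify $u$ with $v$ in $T_i$, and take $v,p_i$ as terminals. The resulting graph contains a subdivision of $K_{3,3}$ with classes $\{z_2,z_6,v\}$ and $\{z_1,z_4,p_i\}$. It is also square: draw the cycle in the middle and
join the corners $v,p_i,v,p_i$ to $\{z_1\}$, $\{z_2\}$, $\{z_2,\dots,z_6\}$, and $\{z_6\}$, respectively, with the edge $vp_i$ close to a side. By Lemma~\ref{lm-square}, it has the same profile as $K$.
Theorem~\ref{th-dgh} allows us to exchange these $r$ graphs for copies of $K$, one at a time, without changing the genus. Thus $g(\widetilde C/e)=g(C')$.
\end{proof}

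\begin{theorem}\label{th-level01}
The class $\H^0_k$ is non-empty for every $k\ge3435$, and $\H^1_k$ is non-empty for every $k\ge4385$. In both cases the hopper $G$ can be chosen so that $G^+$ is 2-connected.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lm-switch} with $r=2$ to a graph
\[
C=C_1\circ C_2,\qquad C_1=D\pl L,
\]
where $D$ and $C_1$ have terminals $x,v$ and $C_2$ has terminals $v,y$. The edge $vp_1$ will lie in $D$, and $vp_2=vy$ in $C_2$. We write $D'$, $C_1'$, and $C_2'$ for these graphs with the relevant copy of $K$ attached, so that
$C'=C'_1\circ C'_2$ and $C'_1=D'\pl L$. The vertex $x$ will have degree 1 in $D$. By Lemma~\ref{lm-series}(i), the profiles of $D$ and $D'$ are then determined by their first two entries.

\medskip\noindent{\bf Case 1:} level 0.

Let $D$ be obtained from $K_{3,3}$ by deleting an edge $qv$ and adding a new vertex $x$ adjacent to $q$. Let $p_1$ be a neighbor of $v$ in $D$, and let $C_2=I$. The graph $D$ is planar and $D^+$ is a subdivision of $K_{3,3}$.
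Since $K_{3,3}$ with terminals $v,p_1$ has $\gs=1$, both $D'$ and $(D')^+$ have genus 1. Using Theorem~\ref{th-dgh}, we obtain
\begin{align*}
\pi(D)&=(0,1,2), & \pi(C_1)&=(1,2,2), & \pi(C_2)&=(0,0,1),\\
\pi(D')&=(1,1,2), & \pi(C'_1)&=(2,2,2), & \pi(C'_2)&=(1,1,1).
\end{align*}
The two parts of Lemma~\ref{lm-series} give $\pi(C)=(1,2,3)$ and $\pi(C')=(3,3,3)$. By Lemma~\ref{lm-switch},
\begin{equation}\label{eq-level0}
\pi(\widetilde C)=(3,4,5),\qquad \pi(\widetilde C-e)\le(2,3,4),\qquad \pi(\widetilde C/e)=(3,3,3).
\end{equation}
Apart from $e$, the graph $\widetilde C$ has $9+9+1+28=47$ edges.

\medskip\noindent{\bf Case 2:} level 1.

Let $D$ consist of a cycle $w_1\cdots w_6$, vertices $p_1,v,x$, and the edges $p_1w_1$, $p_1w_3$, $p_1w_5$, $vw_2$, $vw_4$, $xw_6$, and $vp_1$. Let $C_2=K\pl I$.
The graph $D$ contains a subdivision of $K_{3,3}$ with classes $\{w_1,w_3,v\}$ and $\{w_2,w_4,p_1\}$. With $p_1,v$ as terminals it is square: join the corners $p_1,v,p_1,v$ to
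$\{w_5,w_1\}$, $\{w_2\}$, $\{w_3\}$, and $\{w_4\}$. Hence $g(D)=g(D')=1$ by Lemma~\ref{lm-square}. The graph $D+xv$ is a subdivision of $Q^+$ with terminals $p_1,v$. So $g(D+xv)=1$ and
$g(D'+xv)=\gs(Q)=2$ by Lemma~\ref{lm-cube}. This time Theorem~\ref{th-dgh} yields
\begin{align*}
\pi(D)&=(1,1,2), & \pi(C_1)&=(2,2,2), & \pi(C_2)&=(1,1,1),\\
\pi(D')&=(1,2,3), & \pi(C'_1)&=(2,3,3), & \pi(C'_2)&=(1,1,2).
\end{align*}
By Lemma~\ref{lm-series}(ii), $\pi(C)=(3,3,3)$. Since $C_2'$ is plain, Lemmas~\ref{lm-replace} and~\ref{lm-series}(i) give $\pi(C')=\pi(C_1'\circ I)+1=(3,4,5)$. By Lemma~\ref{lm-switch},
\begin{equation}\label{eq-level1}
\pi(\widetilde C)=(5,5,5),\qquad \pi(\widetilde C-e)\le(4,4,4),\qquad \pi(\widetilde C/e)=(3,4,5).
\end{equation}
Apart from $e$, the graph $\widetilde C$ has $13+9+10+28=60$ edges.

\medskip
In either case, let $G$ be obtained from $\widetilde C$ by replacing every edge except $e$ by a strand, and let $c$ be the sum of the genera of the strands. We apply Theorem~\ref{th-universal} to $\widetilde C$, $\widetilde C-e$, and $\widetilde C/e$
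(keeping parallel edges). It shows that $G$, $G-e$, and $G/e$ satisfy~(\ref{eq-level0}) or~(\ref{eq-level1}) with $c$ added to all entries, and that all minor-operations in the strands decrease both $g$ and $\gs$. The deletion of $e$ also decreases both.

In Case 1, the contraction of $e$ preserves $g$ and decreases $\gs$ by 2, so $G\in\H^0_{4+c}$. Here $c$ can be any integer that is at least $47\cdot73=3431$.
In Case 2, it preserves $\gs$ and decreases $g$ by 2, so $G\in\H^1_{5+c}$, where $c$ can be any integer that is at least $60\cdot73=4380$.
Finally, $C^+$ is 2-connected in both cases, and this property passes to $\widetilde C^+$ and to $G^+$.
\end{proof}

\section{General orientable surface}\label{sc-general}

We return to the classification. Let $G$ be a 2-connected graph of the form $G_1\pl G_2$ or $(G_1\pl G_2)+xy$, where the \df{parts} $G_1$ and $G_2$ are connected simple graphs with non-adjacent terminals. Put
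\[
\eta=\theta(G_1)+\theta(G_2)-\ep(G_1)\ep(G_2).
\]
One more class from~\cite{ms} is needed. A graph $J$ belongs to $\D$ if it has a cut-edge $b$ separating its terminals, $\theta(J)=0$, $\ep(J/b)=1$, and every minor-operation on an edge other than $b$ decreases $g(J)$.
The presence of the edge $xy$ and the values of $\ep(G_2)$ and $\eta$ select one of the nine rows of Table~\ref{tb-classes}.

\begin{table}
\centering
\begin{tabular}{|c|c|c|c|c||c|c|}
\hline
row & $xy\in E(G)$ & $\ep(G_2)$ & $\eta$ & class of $G_1$ & example $G_1$ & example $G_2$\\
\hline
1 & yes & 0 & any & $\Cc(\gp)$ & $N(L)$ & $N(Q)$\\ \hline
2 & yes & 1 & any & $\Cc(\gap)$ & $N(Q)$ & $N(L)$\\ \hline
3 & no & 0 & 0 & $\Cc(\gp)$ & $N(I)$ & $N(I)$\\ \hline
4 & no & 0 & 1 & $\Cc(g)$ & $Y$ & $N(Q)$\\
  &    &   &   & $\Cc(\gp)$ & $L$ & $N(I)$\\ \hline
5 & no & 0 & 2 & $\Cc(g)$ & $N(Q)$ & $N(Q)$\\ \hline
6 & no & 1 & $-1$ & $\Cc(\gap)$ & $N(K)$ & $N(K)$\\ \hline
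7 & no & 1 & 0 & $\Cc(\gap)$ & $N(I)$ & $N(K)$\\
  &    &   &   & $\H^1$ & Theorem~\ref{th-level01} & $N(L)$\\ \hline
8 & no & 1 & 1 & $\Cc(\galt)$ & $Y$ & $N(L)$\\
  &    &   &   & $\Cc(\gap)$ & $L\circ I$ & $N(K)$\\
  &    &   &   & $\D$ & $K\circ I$ & $N(L)$\\ \hline
9 & no & 1 & 2 & $\Cc(g)$ & $N(Q)$ & $N(L)$\\
  &    &   &   & $\H^0$ & Theorem~\ref{th-level01} & $N(L)$\\ \hline
\end{tabular}
\caption{The irredundant classification of minor-tight parts, with an obstruction for each entry.}
\label{tb-classes}
\end{table}

\begin{theorem}[Mohar and \v{S}koda~{\cite[Sect.~7]{ms}}]\label{th-ms}
The part $G_1$ is minor-tight in $G$ if and only if it belongs to one of the classes in its row of Table~\ref{tb-classes}, where $\Cc(g)$ is added to the classes of row~8.
\end{theorem}

Our main theorem determines exactly which of these classes are needed.

\begin{theorem}\label{th-main}
The part $G_1$ is minor-tight in $G$ if and only if it belongs to one of the classes in its row of Table~\ref{tb-classes}. No row and no class can be omitted: for every sufficiently large $k$, every row, and every class in that row,
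there is an obstruction for $\SS_k$ of connectivity 2 that falls into this row and whose part $G_1$ belongs to this class and to no other class of the row.
\end{theorem}

\begin{proof}
In row 8 we have $\e(G_1)=0$, since otherwise $\theta(G_1)=0$ and $\ep(G_1)=1$, which gives $\eta\le0$. If $G_1\in\Cc(g)$ in this row, then
$\galt(\mu G_1)\le g(\mu G_1)<g(G_1)=\galt(G_1)$ for every $\mu$, so $G_1\in\Cc(\galt)$. The first claim now follows from Theorem~\ref{th-ms}.

For the second claim, we use the examples in the table. The pair $(\theta,\ep)$ equals
\begin{itemize}
\item $(0,0)$ for $N(I)$, $Y$, and $K\circ I$;
\item $(0,1)$ for $N(K)$ and the hoppers of level 1 from Theorem~\ref{th-level01};
\item $(1,1)$ for $N(L)$ and $L$;
\item $(1,0)$ for $N(Q)$, $L\circ I$, and the hoppers of level 0 from Theorem~\ref{th-level01}.
\end{itemize}
So each example falls into the stated row. Each of these parts has a non-terminal vertex and becomes 2-connected when the edge $xy$ is added, so $G$ has connectivity 2.

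Let us check the class of $G_1$. By Theorem~\ref{th-universal}, every graph $N(H)$ lies in $\Cc(g)$, $\Cc(\gp)$, and $\Cc(\gap)$. By definition, $\H^1$ is disjoint from $\Cc(\gap)$ and $\H^0$ is disjoint from $\Cc(g)$.
This leaves rows 4 and 8.
\begin{itemize}
\item By Lemma~\ref{lm-Y}, $Y$ lies in $\Cc(g)$, and hence in $\Cc(\galt)$ as $\e(Y)=0$, but neither in $\Cc(\gp)$ nor in $\Cc(\gap)$. It has no cut-edge, so $Y\notin\D$.
\item The graph $L$ lies in $\Cc(\gp)$. It is planar, so $L\notin\Cc(g)$.
\item The graph $J=L\circ I$ has $\gap(J)=1$. Contracting its pendant edge gives $L$, which has $\gap=0$, and every other minor-operation makes $J^+$ planar. So $J\in\Cc(\gap)$.
Since $\galt(J)=0$ and $\theta(J)=1$, it lies neither in $\Cc(\galt)$ nor in $\D$.
\item The graph $K\circ I$ lies in $\D$. Deleting its pendant edge leaves $\galt=\gap=1$, so it lies neither in $\Cc(\galt)$ nor in $\Cc(\gap)$.
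\end{itemize}

Thus $G_1$ is minor-tight by Theorem~\ref{th-ms}. The part $G_2$ is a union of strands, so it is minor-tight by Theorem~\ref{th-universal}. In rows 1 and 2 we must also consider the edge $xy$.
The graph $L\pl Q$ has genus 1, it has genus 2 after $xy$ is added, and it is planar after $x$ and $y$ are identified. The strands add the same constant to these three numbers, so $xy$ is minor-tight as well.
Hence $G$ is an obstruction in every case. Raising the genus of one strand of $G_2$ by 1 raises $g(G)$ by 1 and affects none of the above, so all sufficiently large values of $k$ occur.
\end{proof}

\section{Open problems}

Our constants come from explicit constructions, and we do not expect them to be optimal. We leave the following questions.
\begin{enumerate}
\item[(1)] What is the smallest genus of a strand, and of a hopper of each level? It is shown in~\cite{ms-alt} that every graph in $\C_0(\galt)$ is toroidal, while by Theorem~\ref{th-level2} the corresponding statement fails for $\C_k(\galt)$ when $k\ge656$.
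The values in between are open.
\item[(2)] What is $k(r)$ for $r\ge3$? Is the number of 3-connected obstructions for $\SS_k$ also superexponential in $k$?
\item[(3)] Hoppers for the Euler genus were introduced in~\cite{ms-klein}, where they are linked to the old question of whether one graph can be an obstruction for two nonorientable surfaces. Do they exist?
The proof of Lemma~\ref{lm-Z} relies on the parity of the Euler characteristic of an orientable surface, and our method does not answer this question.
\end{enumerate}

\end{document}
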